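\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Loss}{\mathcal{L}_n}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\bstar}{\beta^*}
\newcommand{\btil}{\widetilde{\beta}}
\newcommand{\bor}{\widehat{\beta}^{\mathcal{O}}}
\newcommand{\Dhat}{\widehat{\Delta}}
\newcommand{\inprod}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{A short proof of local consistency for\\ high-dimensional robust $M$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loh proved that under local restricted strong convexity, every stationary point of a regularized robust $M$-estimator near the true regression vector has an error of the same order as the Lasso, even if neither the loss nor the penalty is convex. We prove this theorem in half a page, with no auxiliary lemma, over the full range of parameters and with smaller constants. The proof bounds the derivative of the penalty one coordinate at a time, and it uses only three quarters of the penalty's contribution off the support. The same calculation, centered at the oracle estimator, replaces the primal-dual witness construction in a version of Loh's companion oracle theorem.
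\end{abstract}

\section{Introduction}

Losses with a bounded derivative have been a standard defense against heavy-tailed noise since the work of Huber~\cite{Hub64}. In sparse regression they are combined with a penalty, often a nonconvex one such as SCAD~\cite{FanLi01} or MCP~\cite{Zha10}. The resulting objective may have many stationary points, and it is only well curved near the true vector $\bstar$. The main theorem of Loh~\cite[Theorem~1]{Loh17} says that this local curvature suffices. If the loss has restricted curvature $\alpha$ on a ball around $\bstar$, and the penalty has level $\lambda$ and concavity $\mu<\frac43\alpha$, then all stationary points in the ball are within $O(\lambda\sqrt{k})$ of $\bstar$, where $k$ is the sparsity.

The proof in~\cite{Loh17} follows Loh and Wainwright~\cite{LohWai15}. It first uses weak convexity to turn the stationarity condition into an inequality between values of the penalty. It then bounds the $\ell_1$-norm of the error by the penalty of the error, and applies subadditivity. Finally, it returns from penalty values to $\ell_1$-norms through a rearrangement lemma~\cite[Lemma~5]{LohWai15} about the $k$ largest coordinates of the error, which yields a cone condition.

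Our first contribution is a proof that needs none of these steps. A subgradient $z$ of the scalar penalty at $t$ satisfies both $zt\ge0$ and $zt\ge\lambda|t|-\mu t^2$. Hence it satisfies the weighted average
\begin{equation}
\label{EqnKey}
zt\;\ge\;\tfrac34\left(\lambda|t|-\mu t^2\right).
\end{equation}
The linear term is still large enough to absorb the noise, while the quadratic term costs only $\frac34\mu$ of the curvature. Inserting~\eqref{EqnKey} into the stationarity condition gives the familiar basic inequality of the Lasso~\cite{BicEtal09}, and both error bounds can be read off from it.

Our second contribution concerns the oracle theorem~\cite[Theorem~2]{Loh17}. Its original proof uses the primal-dual witness method of~\cite{LohWai17}, with concentration of random Hessians and second-order optimality conditions. We repeat the first calculation with the oracle estimator in place of $\bstar$. The only probabilistic work is one linearization of the gradient, which we prove in full. Our statement differs from the printed one in ways that are listed in Section~\ref{SecOracle}.

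\paragraph{Related work:}
The argument of~\cite{LohWai15} is the closest predecessor of Theorem~\ref{ThmMain}. Takbiri~\cite[Theorem~3]{Tak26} recently gave a shorter proof of a bound of the same type, in a demixing model. That proof avoids the rearrangement lemma but still passes through penalty values. It pays $\mu/2$ twice and so requires $\mu<\alpha$, which leaves out the range $\alpha\le\mu<\frac43\alpha$ of Loh's theorem. Working directly with derivatives of the penalty is also an established idea: see Wang, Liu and Zhang~\cite{WanEtal14} and Feng and Zhang~\cite{FenZha19}, who control concavity through the monotonicity of the derivative. What we add is the use of the weighted bound~\eqref{EqnKey}, which reaches the whole range in one step.

For the oracle theorem, the reduction to bounds on the oracle estimator and its gradient appears in Fan, Xue and Zou~\cite{FanEtal14}. The comparison of first-order conditions at the two points appears in~\cite{WanEtal14}. Pan, Sun and Zhou~\cite{PanEtal21} obtain the required bounds for Huber regression by a uniform linearization of the gradient, and we follow that strategy. The chaining argument we use for it is classical.

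\medskip

Section~\ref{SecSetup} fixes the setting, Section~\ref{SecResults} states the two theorems, and Section~\ref{SecDiscussion} concludes. The theorems are proved in Appendix~\ref{AppMain} and the linearization lemma in Appendix~\ref{AppLemma}. The proof of the main theorem is Appendix~\ref{AppThmMain}, and it does not depend on the rest of the appendices.

\paragraph{Notation:}
For $S\subseteq\{1,\dots,p\}$, the space $\real^S$ is identified with the vectors in $\real^p$ that vanish off $S$, and $v_S$ is the projection of $v$ onto it. The vectors $e_j$ form the standard basis. The sub-Gaussian and sub-exponential norms are $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$. Numbered statements of~\cite{Loh17} refer to its arXiv version of January 2015.

\section{Background and problem setup}
\label{SecSetup}

Let $\bstar\in\real^p$ have support $S$ of size $k$, and let $\Loss:\real^p\to\real$ be differentiable. For $\lambda>0$ and $R\ge\|\bstar\|_1$, we consider the program
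\begin{equation}
\label{EqnProgram}
\min_{\|\beta\|_1\le R}\left\{\Loss(\beta)+\rho_\lambda(\beta)\right\},
\qquad \rho_\lambda(\beta):=\sum_{j=1}^p\rho_\lambda(\beta_j).
\end{equation}

\subsection{Robust $M$-estimators}

The motivating case is the linear model $y_i=x_i^T\bstar+\epsilon_i$, with the loss
\begin{equation}
\label{EqnM}
\Loss(\beta)=\frac1n\sum_{i=1}^n\ell(x_i^T\beta-y_i)
\end{equation}
for a function $\ell$ of bounded derivative, such as the Huber, Tukey or Cauchy loss. The main theorem does not use this form, so it applies equally to the weighted losses of~\cite{Loh17}.

\subsection{Nonconvex regularizers}

We use the class of penalties from~\cite{Loh17,LohWai17}.

\begin{assumption}[Amenability]
\label{AsPenalty}
The scalar penalty is \emph{$\mu$-amenable}, meaning that
\begin{itemize}
\item[(i)] $\rho_\lambda$ is even and $\rho_\lambda(0)=0$;
\item[(ii)] $\rho_\lambda$ is nondecreasing on $[0,\infty)$;
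\item[(iii)] $\rho_\lambda(t)/t$ is nonincreasing on $(0,\infty)$;
\item[(iv)] $\rho_\lambda$ is differentiable away from $0$;
\item[(v)] $\rho_\lambda'(t)\to\lambda$ as $t\downarrow0$;
\item[(vi)] $\rho_\lambda(t)+\frac{\mu}{2}t^2$ is convex, where $\mu\ge0$.
\end{itemize}
It is \emph{$(\mu,\gamma)$-amenable} if also $\rho_\lambda'(t)=0$ for $t\ge\gamma\lambda$, where $\gamma>0$.
\end{assumption}

Put $\partial\rho_\lambda(t)=\{\rho'_\lambda(t)\}$ for $t\ne0$ and $\partial\rho_\lambda(0)=[-\lambda,\lambda]$, and define $\partial\rho_\lambda(\beta)$ coordinatewise. The one-sided derivative of the objective at $\beta$ in a direction $d$ is then $\max_{z\in\partial\rho_\lambda(\beta)}\inprod{\nabla\Loss(\beta)+z}{d}$.

\section{Main statistical results}
\label{SecResults}

A feasible point $\btil$ is \emph{stationary} if, for each feasible $\beta$,
\begin{equation}
\label{EqnStationary}
\inprod{\nabla\Loss(\btil)+z}{\btil-\beta}\le0
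\qquad\text{for some } z\in\partial\rho_\lambda(\btil).
\end{equation}
This says that no feasible direction is a descent direction, so local minima are stationary. In~\cite{Loh17} the same $z$ serves for all $\beta$. The two definitions agree by von Neumann's minimax theorem, because $z$ and $\beta$ range over polytopes and the expression in~\eqref{EqnStationary} is affine in each.

\subsection{General statistical theory}

Fix $\alpha,\tau,r>0$, and write $\Ball:=\{\beta:\|\beta-\bstar\|_2\le r\}$.

\begin{assumption}[Local restricted strong convexity]
\label{AsRSC}
For all $\beta_1,\beta_2\in\Ball$,
\begin{equation}
\label{EqnRSC}
\inprod{\nabla\Loss(\beta_1)-\nabla\Loss(\beta_2)}{\beta_1-\beta_2}
\ge\alpha\|\beta_1-\beta_2\|_2^2-\tau\frac{\log p}{n}\|\beta_1-\beta_2\|_1^2 .
\end{equation}
\end{assumption}

The following is Loh's main theorem, with the constants $24$ and $96$ reduced to $6$ and $13$.

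\begin{theorem}
\label{ThmMain}
Let~\eqref{EqnRSC} hold for $\beta_2=\bstar$ and all $\beta_1\in\Ball$. Let $\rho_\lambda$ be $\mu$-amenable with $\frac34\mu<\alpha$, let $R\ge\|\bstar\|_1$, and let
\begin{equation}
\label{EqnLambda}
\lambda\ge\max\left\{4\|\nabla\Loss(\bstar)\|_\infty,\;8\tau R\frac{\log p}{n}\right\}.
\end{equation}
\begin{itemize}
\item[(a)] Every stationary point $\btil\in\Ball$ of the program~\eqref{EqnProgram} satisfies
\[
\|\btil-\bstar\|_2\le\frac{6\lambda\sqrt{k}}{4\alpha-3\mu}
\qquad\text{and}\qquad
\|\btil-\bstar\|_1\le\frac{13\lambda k}{4\alpha-3\mu}.
\]
\item[(b)] If $6\lambda\sqrt{k}<(4\alpha-3\mu)r$, then $\Ball$ contains a local minimum of the program, and hence a stationary point.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{AppThmMain}.

\paragraph{Remark:}
Part (a) needs no condition on the sample size. For existence, Loh assumes $n\ge Cr^2k\log p$ with $r$ a constant, and her proof of that step takes $\lambda$ of order $\sqrt{(\log p)/n}$. If $\lambda\le c\sqrt{(\log p)/n}$, the hypothesis of part (b) holds whenever
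\[
n>\frac{36c^2}{(4\alpha-3\mu)^2r^2}\,k\log p,
\]
so her existence statement follows. Some upper bound on $\lambda$ has to be understood in that statement. To see this, take $\Loss(\beta)=\frac12\|\beta-\bstar\|_2^2$ and the $\ell_1$-penalty, with $\lambda\ge\|\bstar\|_\infty$ and $\|\bstar\|_2>r$. The only stationary point is then $0\notin\Ball$, however large $n$ is.

\subsection{Oracle results}
\label{SecOracle}

Let $\bor$ be a minimizer of $\Loss$ over $\Ball\cap\real^S$, and let $\bstar_{\min}:=\min_{j\in S}|\bstar_j|$. We now specialize to the loss~\eqref{EqnM}.

\begin{assumption}
\label{AsModel}
The pairs $(x_i,\epsilon_i)$ are i.i.d., with $x_i$ independent of $\epsilon_i$, $\E[x_i]=0$, and $\|x_i^Tv\|_{\psi_2}\le\sigma\|v\|_2$ for all $v$. The function $m(u):=\E[\ell'(u-\epsilon_i)]$ is differentiable. For some $\kappa>0$, we have $|\ell'|\le\kappa$, and both $\ell'$ and $m'$ are $\kappa$-Lipschitz.
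\end{assumption}

The conditions on $\ell$ hold for every error distribution if $\ell'$ is bounded and $\ell''$ is bounded and Lipschitz, as for the Tukey and Cauchy losses. They also hold for the Huber loss with threshold $\xi$ if $\epsilon_i$ has a bounded density, since then $m'(u)=\mathbb{P}(|u-\epsilon_i|\le\xi)$.

\begin{theorem}
\label{ThmOracle}
Let Assumption~\ref{AsModel} hold, and let $\rho_\lambda$ be $(\mu,\gamma)$-amenable with $\mu<\alpha$. There is a constant $C=C(\alpha,\mu,\tau,r,\sigma,\kappa)$ with the following property. Let $k\ge1$ and $1\le s\le\log p$, and suppose that
\begin{gather*}
n\ge C\max\{k^2,\,k\log p\},\qquad
\lambda\ge\max\left\{C\sqrt{\frac{\log p}{n}},\;8\tau R\frac{\log p}{n}\right\},\\
\|\bstar\|_1\le\frac R2,\qquad \lambda k\le\alpha R,\qquad
\bstar_{\min}\ge\gamma\lambda+C\sqrt{\frac{\log k+s}{n}} .
\end{gather*}
Then, on an event of probability at least $1-14e^{-s}$, Assumption~\ref{AsRSC} implies that $\bor$ is unique and is the only stationary point of the program~\eqref{EqnProgram} in $\Ball$.
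\end{theorem}

The proof is in Appendix~\ref{AppThmOracle}.

\paragraph{Remark:}
Theorem~\ref{ThmOracle} differs from the printed statement of~\cite[Theorem~2]{Loh17} in three respects.

First, we state three hypotheses that are used in the original proof. That proof requires $\lambda\ge C\sqrt{(\log p)/n}$ and a bounded Lipschitz $\ell''$, and it divides by $\alpha-\mu$. At the end of Appendix~\ref{AppThmOracle} we show that $\frac34\mu<\alpha$ is enough if $\gamma\lambda$ is replaced by $\frac43\gamma\lambda$ in the condition on $\bstar_{\min}$.

Second, our requirements on $R$ and on the smoothness of $\ell$ are weaker than those used there. In particular, the Huber loss is covered.

Third, the margin in the condition on $\bstar_{\min}$ is tied to the failure probability. For $k\ge3$, the choice $s=\log k$ gives Loh's margin, of order $\sqrt{(\log k)/n}$. The choice $s=\min\{k,\log p\}$ gives her failure probability. The printed statement asserts both at once, and we do not prove that combination.

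\section{Discussion}
\label{SecDiscussion}

Local consistency rests on three scalar bounds for the derivative of the penalty, collected in~\eqref{EqnScalar} below. Weak convexity serves only to supply the bound $\rho_\lambda'(t)\ge\lambda-\mu t$, so Theorem~\ref{ThmMain} holds with the best $\mu$ in that bound. For SCAD with parameter $a$, this replaces $1/(a-1)$ by $1/a$.

The weight $\frac34$ in~\eqref{EqnKey} can also be varied. With weight $\frac12$, the same lines give $\|\btil-\bstar\|_2\le3\lambda\sqrt{k}/(2\alpha-\mu)$ whenever $\mu<2\alpha$. This agrees with a remark in~\cite{LohWai15} that any constant above $\frac12$ may replace $\frac34$ in the hypothesis.

Restricted strong convexity is a hypothesis of both theorems, here as in~\cite{Loh17}. We have not revisited its verification for particular losses, or the algorithmic results of that paper.

\appendix

\section{Proofs of main theorems}
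\label{AppMain}

\subsection{Proof of Theorem~\ref{ThmMain}}
\label{AppThmMain}

For every $t\in\real$ and $z\in\partial\rho_\lambda(t)$, we have
\begin{equation}
\label{EqnScalar}
|z|\le\lambda,\qquad zt\ge0,\qquad zt\ge\lambda|t|-\mu t^2 .
\end{equation}
This is clear at $t=0$, and by symmetry we may take $t>0$. Then $\rho_\lambda'(t)\ge0$ by (ii). By (iii) and (v), $\rho_\lambda'(t)\le\rho_\lambda(t)/t\le\lambda$. By (vi), $\rho_\lambda'(t)+\mu t$ is nondecreasing, so it is at least its limit $\lambda$ at $0$. This proves~\eqref{EqnScalar}, and therefore~\eqref{EqnKey}.

\paragraph{Part (a):}
Put $\nu:=\btil-\bstar$, and take $z$ from~\eqref{EqnStationary} with $\beta=\bstar$. Since $\|\nu\|_1\le2R$, conditions~\eqref{EqnRSC} and~\eqref{EqnLambda} give
\[
\inprod{\nabla\Loss(\btil)}{\nu}
\ge\alpha\|\nu\|_2^2-\Big(2\tau R\frac{\log p}{n}+\|\nabla\Loss(\bstar)\|_\infty\Big)\|\nu\|_1
\ge\alpha\|\nu\|_2^2-\frac\lambda2\|\nu\|_1 .
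\]
Using $|z_j|\le\lambda$ on $S$, and~\eqref{EqnKey} off $S$, where $\nu_j=\btil_j$, we get
\[
\inprod{z}{\nu}\ge-\lambda\|\nu_S\|_1+\tfrac34\lambda\|\nu_{S^c}\|_1-\tfrac34\mu\|\nu\|_2^2 .
\]
By~\eqref{EqnStationary}, the two left-hand sides have a nonpositive sum. Hence
\begin{equation}
\label{EqnBasic}
(4\alpha-3\mu)\|\nu\|_2^2+\lambda\|\nu_{S^c}\|_1\le6\lambda\|\nu_S\|_1 .
\end{equation}
As $\|\nu_S\|_1\le\sqrt{k}\|\nu\|_2$, dropping the second term gives the $\ell_2$-bound. Adding $\lambda\|\nu_S\|_1$ to both sides of~\eqref{EqnBasic} instead, and maximizing the resulting quadratic, gives the $\ell_1$-bound:
\[
\lambda\|\nu\|_1\le7\lambda\sqrt{k}\|\nu\|_2-(4\alpha-3\mu)\|\nu\|_2^2\le\frac{49\lambda^2k}{4(4\alpha-3\mu)} .
\]

\paragraph{Part (b):}
Let $\btil$ minimize the objective over the compact convex set $\Ball\cap\{\|\beta\|_1\le R\}$. This set contains $\bstar$, so~\eqref{EqnStationary} holds with $\beta=\bstar$, which is the only case that part (a) used. Thus $\|\btil-\bstar\|_2\le6\lambda\sqrt{k}/(4\alpha-3\mu)<r$. The constraint $\beta\in\Ball$ is therefore inactive, and $\btil$ is a local minimum of~\eqref{EqnProgram}. \qed

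\subsection{Proof of Theorem~\ref{ThmOracle}}
\label{AppThmOracle}

We write $A\precsim B$ if $A\le cB$ with $c$ depending only on $(\alpha,\sigma,\kappa)$. Such constants do not depend on $C$, which is taken large at the end. Define
\[
G(\Delta):=\nabla\Loss(\bstar+\Delta)=\frac1n\sum_{i=1}^n\ell'(x_i^T\Delta-\epsilon_i)x_i,
\qquad H:=m'(0)\,\E[x_ix_i^T].
\]
Since $|m'(0)|\le\kappa$, the spectral norm of $H$ is $\precsim1$. The next lemma is proved in Appendix~\ref{AppLemma}.

\begin{lemma}
\label{LemLinear}
Let Assumption~\ref{AsModel} hold. Fix $v\in\real^p$, $\delta>0$ and $q\ge1$, with $k+q\le n$.
\begin{itemize}
\item[(a)] Each of the bounds
\[
|\inprod{v}{G(0)}|\precsim\|v\|_2\sqrt{\frac qn},
\qquad
\|G(0)_S\|_2\precsim\sqrt{\frac{k+q}{n}}
\]
holds with probability at least $1-2e^{-q}$.
\item[(b)] With probability at least $1-4e^{-q}$,
\[
\sup_{\Delta\in\real^S,\ \|\Delta\|_2\le\delta}
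|\inprod{v}{G(\Delta)-G(0)-H\Delta}|
\precsim\|v\|_2\left(\delta\sqrt{\frac{k+q}{n}}+\delta^2\right).
\]
\end{itemize}
\end{lemma}

All conclusions below are drawn on the event that Assumption~\ref{AsRSC} holds.

\paragraph{Step (i): The oracle is close to $\bstar$.}
Vectors $\Delta\in\real^S$ satisfy $\|\Delta\|_1^2\le k\|\Delta\|_2^2$. So for large $C$, inequality~\eqref{EqnRSC} gives
\begin{equation}
\label{EqnMonotone}
\inprod{G(\Delta)-G(0)}{\Delta}\ge\frac\alpha2\|\Delta\|_2^2
\qquad\text{for all }\Delta\in\real^S\text{ with }\|\Delta\|_2\le r.
\end{equation}
Let $\bor$ be any oracle minimizer, and put $\Dhat:=\bor-\bstar$. Optimality gives $\inprod{G(\Dhat)}{\Dhat}\le0$. By~\eqref{EqnMonotone} and Lemma~\ref{LemLinear}(a), except with probability $2e^{-s}$,
\[
\|\Dhat\|_2\le\frac2\alpha\|G(0)_S\|_2\le\delta:=c_1\sqrt{\frac{k+s}{n}},
\]
where $c_1=c_1(\alpha,\sigma,\kappa)$. Since $k+s\le2k\log p$, for large $C$ we have $\delta<r$ and $\delta\le\lambda\sqrt{k}/(2\alpha)$. The first bound implies $G(\Dhat)_S=0$. The second implies $\|\bor\|_1\le R/2+\sqrt{k}\,\delta\le R$, so $\bor$ is feasible.

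\paragraph{Step (ii): Coordinatewise bounds.}
Let $v\in\real^S$ be a unit eigenvector of $H_{SS}$ for its smallest eigenvalue. Apply~\eqref{EqnMonotone} and Lemma~\ref{LemLinear}(b) at $\Delta=\delta v$, with $q=s$. Except with probability $4e^{-s}$, this gives $\frac\alpha2-\lambda_{\min}(H_{SS})\precsim\sqrt{(k+s)/n}$, and so $\lambda_{\min}(H_{SS})\ge\alpha/4$ for large $C$. This last inequality is not random. If it is false, then Assumption~\ref{AsRSC} fails on an event of probability at least $1-4e^{-s}$, and the theorem holds trivially. We may therefore assume it.

Now fix $v$ with $\|v\|_2\precsim1$, and let $s\le q\le2\log p$. By both parts of Lemma~\ref{LemLinear}, except with probability $6e^{-q}$,
\begin{equation}
\label{EqnLinear}
|\inprod{v}{G(\Dhat)}-\inprod{v}{H\Dhat}|\precsim\sqrt{\frac qn}+\frac{k+q}{n}\precsim\sqrt{\frac qn},
\end{equation}
where the last step uses $k^2\le n$ and $1\le q\le n$. We make two choices of $v$, each of which kills one of the two terms on the left.
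\begin{itemize}
\item For $j\in S$, take $v=H_{SS}^{-1}e_j\in\real^S$ and $q=\log k+s$. The first term is $0$ and the second is $\Dhat_j$.
\item For $j\notin S$, take $v=e_j-H_{SS}^{-1}H_{Sj}$ and $q=\log p+s$. The first term is $G(\Dhat)_j$ and the second is $0$.
\end{itemize}
By a union bound, except with probability $12e^{-s}$, we have $\|\Dhat\|_\infty\precsim\sqrt{(\log k+s)/n}$ and $\|G(\Dhat)\|_\infty\precsim\sqrt{(\log p)/n}$. For large $C$, it follows that
\begin{equation}
\label{EqnCertificate}
\min_{j\in S}|\bor_j|\ge\gamma\lambda,\qquad
\nabla\Loss(\bor)_S=0,\qquad
\|\nabla\Loss(\bor)\|_\infty\le\frac\lambda4 .
\end{equation}
The total failure probability is at most $14e^{-s}$.

\paragraph{Step (iii): Uniqueness.}
By~\eqref{EqnCertificate}, $\rho_\lambda'(\bor_j)=0$ for $j\in S$, and $-\nabla\Loss(\bor)\in\partial\rho_\lambda(\bor)$. So $\bor$ is stationary. Let $\btil\in\Ball$ be any stationary point, put $\nu:=\btil-\bor$, and take $z$ from~\eqref{EqnStationary} with $\beta=\bor$.

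Since $\nu_{S^c}=\btil_{S^c}$, we have $\|\nu\|_1^2\le2k\|\nu\|_2^2+2R\|\nu_{S^c}\|_1$. Hence~\eqref{EqnRSC}, \eqref{EqnCertificate} and the lower bound on $\lambda$ give
\[
\inprod{\nabla\Loss(\btil)}{\nu}\ge\Big(\alpha-2\tau\frac{k\log p}{n}\Big)\|\nu\|_2^2-\frac\lambda2\|\nu_{S^c}\|_1 .
\]
By (vi), the map $t\mapsto\partial\rho_\lambda(t)+\mu t$ is monotone. For $j\in S$, where $\rho_\lambda'(\bor_j)=0$, this gives $z_j\nu_j\ge-\mu\nu_j^2$. Using~\eqref{EqnScalar} for $j\notin S$, we get
\[
\inprod{z}{\nu}\ge\lambda\|\nu_{S^c}\|_1-\mu\|\nu\|_2^2 .
\]
By~\eqref{EqnStationary}, the two left-hand sides have a nonpositive sum, so
\[
\Big(\alpha-\mu-2\tau\frac{k\log p}{n}\Big)\|\nu\|_2^2+\frac\lambda2\|\nu_{S^c}\|_1\le0 .
\]
The first coefficient is positive for large $C$, and thus $\btil=\bor$. The argument applies to every oracle minimizer, so there is only one. \qed

\paragraph{Remark:}
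Suppose only that $\frac34\mu<\alpha$, but replace $\gamma\lambda$ by $\frac43\gamma\lambda$ in the condition on $\bstar_{\min}$. Steps (i) and (ii) then give $|\bor_j|\ge\frac43\gamma\lambda$ for $j\in S$. Say $\bor_j>0$. If $\btil_j<0$ or $\btil_j\ge\gamma\lambda$, then $z_j\nu_j\ge0$. Otherwise $\nu_j<0$, and monotonicity gives $z_j\le\mu(\gamma\lambda-\btil_j)\le\frac34\mu|\nu_j|$. In all cases $z_j\nu_j\ge-\frac34\mu\nu_j^2$. Using~\eqref{EqnKey} off $S$, we obtain $\inprod{z}{\nu}\ge\frac34\lambda\|\nu_{S^c}\|_1-\frac34\mu\|\nu\|_2^2$, and Step (iii) again forces $\nu=0$.

\section{Proof of Lemma~\ref{LemLinear}}
\label{AppLemma}

We use the following textbook facts~\cite[Chapters 2 and 4]{Ver18}, in which $c$ is universal and $u>0$.
\begin{itemize}
\item If $U_1,\dots,U_n$ are i.i.d., then with probability at least $1-2e^{-u}$ their average is within $c\|U_1\|_{\psi_2}\sqrt{u/n}$ of its mean (Hoeffding). The same holds with the bound $c\|U_1\|_{\psi_1}(\sqrt{u/n}+u/n)$ (Bernstein).
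\item For any random variables $U$ and $V$, we have $\|UV\|_{\psi_1}\le\|U\|_{\psi_2}\|V\|_{\psi_2}$.
\item The unit ball of $\real^k$ has an $\varepsilon$-net with at most $(1+2/\varepsilon)^k$ points.
\end{itemize}
By scaling, we may assume $\|v\|_2=1$.

\paragraph{Part (a):}
The variables $\ell'(-\epsilon_i)\,x_i^Tv$ have mean zero by independence, and their $\psi_2$-norm is at most $\kappa\sigma$. The first bound is therefore Hoeffding's inequality. For the second, let $N$ be a $\frac12$-net of the unit ball of $\real^S$ with $|N|\le5^k$. Then $\|G(0)_S\|_2\le2\max_{w\in N}\inprod{w}{G(0)}$. Apply Hoeffding's inequality with $u=2k+q$ to each $w\in N$, and take a union bound.

\paragraph{Part (b):}
By independence, $\E[G(\Delta)]=\E[m(x_i^T\Delta)x_i]$. Since $m'$ is $\kappa$-Lipschitz, for $\|\Delta\|_2\le\delta$ we have
\[
\big|\E\inprod{v}{G(\Delta)-G(0)-H\Delta}\big|
\le\frac\kappa2\,\E\big[(x_i^T\Delta)^2\,|x_i^Tv|\big]\precsim\delta^2 .
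\]
It remains to bound $Z(\Delta)-Z(0)$, where $Z(\Delta):=\inprod{v}{G(\Delta)-\E[G(\Delta)]}$. The summands of $\inprod{v}{G(\Delta)-G(\Delta')}$ are at most $\kappa|x_i^T(\Delta-\Delta')|\,|x_i^Tv|$ in absolute value. So for fixed $\Delta$ and $\Delta'$, Bernstein's inequality gives, with probability at least $1-2e^{-u}$,
\begin{equation}
\label{EqnIncrement}
|Z(\Delta)-Z(\Delta')|\precsim\|\Delta-\Delta'\|_2\left(\sqrt{\frac un}+\frac un\right).
\end{equation}

Let $N_0=\{0\}$. For $j\ge1$, let $N_j$ be a $2^{-j}\delta$-net of the ball of radius $\delta$ in $\real^S$, with $|N_j|\le6^{jk}$. There are at most $e^{4jk}$ pairs in $N_j\times N_{j-1}$, and we apply~\eqref{EqnIncrement} to each of them with $u=j(4k+q)$. The total failure probability is at most $2\sum_{j\ge1}e^{-jq}\le4e^{-q}$.

Given $\Delta$ in the ball, let $\pi_j$ be a nearest point of $N_j$, so that $\|\pi_j-\pi_{j-1}\|_2\le3\cdot2^{-j}\delta$. As $Z$ is continuous and $k+q\le n$,
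\[
|Z(\Delta)-Z(0)|\le\sum_{j\ge1}|Z(\pi_j)-Z(\pi_{j-1})|
\precsim\delta\sqrt{\frac{k+q}{n}}\,\sum_{j\ge1}j2^{-j}
\precsim\delta\sqrt{\frac{k+q}{n}} .
\]
Adding the bound on the mean completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BicEtal09}
P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov.
Simultaneous analysis of Lasso and Dantzig selector.
\emph{Annals of Statistics}, 37:1705--1732, 2009.

\bibitem{FanLi01}
J.~Fan and R.~Li.
Variable selection via nonconcave penalized likelihood and its oracle properties.
\emph{Journal of the American Statistical Association}, 96:1348--1360, 2001.

\bibitem{FanEtal14}
J.~Fan, L.~Xue and H.~Zou.
Strong oracle optimality of folded concave penalized estimation.
\emph{Annals of Statistics}, 42:819--849, 2014.

\bibitem{FenZha19}
L.~Feng and C.-H. Zhang.
Sorted concave penalized regression.
\emph{Annals of Statistics}, 47:3069--3098, 2019.

\bibitem{Hub64}
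P.~J. Huber.
Robust estimation of a location parameter.
\emph{Annals of Mathematical Statistics}, 35:73--101, 1964.

\bibitem{Loh17}
P.-L. Loh.
Statistical consistency and asymptotic normality for high-dimensional robust $M$-estimators.
\emph{Annals of Statistics}, 45:866--896, 2017. arXiv:1501.00312.

\bibitem{LohWai15}
P.-L. Loh and M.~J. Wainwright.
Regularized $M$-estimators with nonconvexity: Statistical and algorithmic theory for local optima.
\emph{Journal of Machine Learning Research}, 16:559--616, 2015.

\bibitem{LohWai17}
P.-L. Loh and M.~J. Wainwright.
Support recovery without incoherence: A case for nonconvex regularization.
\emph{Annals of Statistics}, 45:2455--2482, 2017.

\bibitem{PanEtal21}
X.~Pan, Q.~Sun and W.-X. Zhou.
Iteratively reweighted $\ell_1$-penalized robust regression.
\emph{Electronic Journal of Statistics}, 15:3287--3348, 2021.

\bibitem{Tak26}
R.~Takbiri.
Demixing sparse signals from nonlinear observations using generalized non-convex regularization.
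arXiv:2607.10618, 2026.

\bibitem{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{WanEtal14}
Z.~Wang, H.~Liu and T.~Zhang.
Optimal computational and statistical rates of convergence for sparse nonconvex learning problems.
\emph{Annals of Statistics}, 42:2164--2201, 2014.

\bibitem{Zha10}
C.-H. Zhang.
Nearly unbiased variable selection under minimax concave penalty.
\emph{Annals of Statistics}, 38:894--942, 2010.

\end{thebibliography}

\end{document}
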